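\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[tw]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathsf M}
\newcommand{\A}{\mathsf A}
\newcommand{\h}{\mathsf H}
\newcommand{\K}{\mathsf K}
\newcommand{\hr}{\mathsf H_{\mathbb R}}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\mm}{\mathsf m}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ad}{Ad}
\allowdisplaybreaks

\begin{document}

\title{Optimal spectral gap for $q$-Araki-Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
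Every $q$-Araki-Woods factor with $\dim\hr\geq2$ is full with the optimal (Ramanujan) spectral gap, whatever the value of $q$ and the orthogonal representation. This follows from a strong convergence theorem for the joint left and right actions on the $q$-Fock space.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Fullness of a factor $\M$ means that bounded nets which asymptotically commute with every normal functional are asymptotically scalar in the $*$-strong topology \cite{Con}. Connes \cite{Con2} in type II$_1$ and Marrakchi \cite{Mar} in type III showed that it is a spectral gap property, so one can ask how large the gap is. Represent $\M$ on the GNS space of a faithful normal state $\varphi$, with cyclic vector $\Omega$ and modular conjugation $J$, and let $P$ be the projection onto $\C\Omega$. For unitaries $v_1,\dots,v_k\in\M$ put
\[
T(v)=\sum_{i=1}^k\big(v_iJv_iJ+v_i^*Jv_i^*J\big).
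\]
The gap is measured by how far $\|T(v)-2kP\|$ lies below $2k$. If $\M$ is infinite-dimensional, this norm is at least $2\sqrt{2k-1}$, the Ramanujan bound (compare \cite{Pis}). For matrix algebras of growing size, random unitaries approach this value \cite{Has,BC}.

We study this question for Hiai's $q$-Araki-Woods algebras $\M=\Gamma_q(\hr,U_t)$ \cite{Hiai}, which combine the constructions of Bo\.zejko-Speicher \cite{BS} and Shlyakhtenko \cite{Shl}. Here $\varphi$ is the vacuum state, and $\A\subset\M$ denotes the $C^*$-algebra generated by the field operators. Kumar and Wang \cite{KW} proved that $\M$ is full whenever $\dim\hr\geq2$. We show that the gap is always the largest possible one. Write $\lambda$ for the regular representation of the free group $\mathbb F_k$ and $\hr^{ap}$ for the almost periodic part of $\hr$.

\begin{tw}\label{A}
Let $q\in(-1,1)$, let $(U_t)$ be any strongly continuous orthogonal representation of $\R$ on a separable real Hilbert space $\hr$ with $\dim\hr\geq2$, and let $k\geq2$. Then
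\[
\inf_v\|T(v)-2kP\|=2\sqrt{2k-1},
\]
whether $v$ ranges over $k$-tuples of unitaries of $\A$ or of $\M$. More precisely, there are homomorphisms $u_n:\mathbb F_k\to\mathcal U(\A)$ such that $\pi_n(g)=u_n(g)Ju_n(g)J$ satisfies $\|\pi_n(g)\Omega-\Omega\|\to0$ for all $g$, and
\[
\lim_{n\to\infty}\Big\|\sum_gx_g\big(\pi_n(g)-P\big)\Big\|=\Big\|\sum_gx_g\lambda(g)\Big\|
\]
for all finitely supported scalars $(x_g)$. If $\dim\hr^{ap}\geq2$, the $u_n$ can be chosen with values in the centralizer of $\varphi$.
\end{tw}

Since the constant is universal, it passes to ultraproducts in which all the parameters vary. For instance, $q$ may tend to $\pm1$.

\begin{cor}\label{C}
Every $\M$ as above is a full factor, and $C^*(\A,J\A J)$ contains the compact operators. Moreover, let $(\mathcal M,\psi)$ be the Ocneanu ultraproduct of any sequence of such algebras with their vacuum states. For every $k\geq2$ there are unitaries $v_1,\dots,v_k$ in the centralizer of $\psi$ such that
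\[
\sum_{i=1}^k\|v_ixv_i^*-x\|_\psi^2\geq\big(2k-2\sqrt{2k-1}\big)\|x-\psi(x)\|_\psi^2\qquad(x\in\mathcal M),
\]
and no such tuple gives a larger constant. In particular $\mathcal M$ is a full factor.
\end{cor}

Both statements come from the next result. Let $\tilde s_1,\dots,\tilde s_k$ be a standard free semicircular family, free from $\M$. Let $\tilde J$ and $\tilde P$ be the modular conjugation and the vacuum projection of the free product $(\M,\varphi)*(W^*(\tilde s_1,\dots,\tilde s_k),\tau)$.

\begin{tw}\label{B}
Under the same assumptions, for every $k\geq1$ there are bounded sequences of self-adjoint elements $s_{1,n},\dots,s_{k,n}\in\A$ such that
\[
\lim_{n\to\infty}\big\|X(a_l,\,Ja_lJ,\,s_{i,n},\,Js_{i,n}J,\,P)\big\|=\big\|X(a_l,\,\tilde Ja_l\tilde J,\,\tilde s_i,\,\tilde J\tilde s_i\tilde J,\,\tilde P)\big\|
\]
for every finite family $(a_l)$ in $\A$ and every noncommutative polynomial $X$. If $\dim\hr^{ap}\geq2$, the $s_{i,n}$ can be chosen in the centralizer.
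\end{tw}

Let us compare this with earlier work. Fullness was obtained in special cases in \cite{Sni,MS,HI,KSW} and completed in \cite{KW}. The stronger property of strong solidity is due to Ding and Tan \cite{DT} for almost periodic representations and to Isono \cite{Iso} in general. These results do not determine the size of the gap. Ando and Goldbring \cite{AG} recently proved a uniform form of fullness for all full II$_1$ factors and deduced that their ultraproducts are full. For trivial representations the last sentence of Corollary \ref{C} is therefore known; what the corollary adds is the optimal constant and the type III case.

The closest result is the theorem of Kumar, Lu and Wang \cite{KLW} that $\A$ is completely selfless, in the sense of \cite{Rob,Oza}. It covers the polynomials in Theorem \ref{B} that involve the left action only. Such a one-sided property does not by itself give a gap: the Jiang-Su algebra is selfless \cite{Rob} and generates the hyperfinite factor. The new content of Theorem \ref{B} is the joint convergence of the two actions.

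Following Ozawa's approach to selflessness \cite{Oza}, we construct approximate Toeplitz isometries $L_i$ with $s_i=L_i+L_i^*$. We require in addition that $[L_i^*,Js_jJ]=\delta_{ij}P$ in norm, which is the relation of a dual system \cite{Voi}. The main observation is that exponential decay of the middle terms in the Wick formula forces such commutators to converge in norm to a compact operator. It then remains to adjust a weak limit. When the modular operator has an eigenvalue other than $1$, we use the Wick words studied in \cite{BMRW,KW}. The element $B$ of Proposition \ref{eigen}, the map $a\mapsto\varphi(aB)B$ and the idea of correcting it by averaging appear in \cite{KLW}. For fixed vectors we use random tensors and the Dixmier property, first proved for $q$-Gaussians in \cite{AJW}. For weakly mixing representations we average over many orthogonal vectors, as in \cite{Sni,HI}. We prove the averaging statements that we need, and no earlier fullness, factoriality or simplicity theorem is used. We do not decide whether the infimum in Theorem \ref{A} is attained in $\M$ itself.

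Section \ref{sec:prelim} fixes notation. Section \ref{sec:tech} constructs the operators $L_i$, and Section \ref{sec:main} derives the theorems from their relations.

\section{Preliminaries on $q$-Araki-Woods factors}\label{sec:prelim}
We refer to \cite{Hiai,BKS} for the following facts. Inner products are linear in the second variable. Let $\h=\h_U$ be the one-particle space, which contains $\hr$ as a standard real subspace. The $q$-Fock space $\F=\bigoplus_{n\geq0}\F_n$, with $\F_0=\C\Omega$, has inner product
\[
\langle\xi_1\cdots\xi_n,\eta_1\cdots\eta_n\rangle=\sum_{\pi\in S_n}q^{|\pi|}\prod_i\langle\xi_i,\eta_{\pi(i)}\rangle ,
\]
where tensor products are written by juxtaposition. For $w\in\F_n$ put $|w|=n$, $c(w)\zeta=w\zeta$ and $r(w)\zeta=\zeta w$. For $\xi,\eta\in\h$ we have $c(\xi)^*c(\eta)-qc(\eta)c(\xi)^*=\langle\xi,\eta\rangle$. The unital $C^*$-algebra $\A$ is generated by $W(\xi)=c(\xi)+c(\xi)^*$, $\xi\in\hr$, and $\M=\A''$. Let $Q$ act as $q^n$ on $\F_n$, so that $Q^l\to P$ in norm.

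The vector $\Omega$ is cyclic and separating for $\M$. Let $S=J\Delta^{1/2}$ be its Tomita operator. Then $\Delta^{it}$ is the second quantization of $U_{-t}$, while $J$ and $S$ act letter by letter and reverse the order of the letters. In particular $Jc(w)J=r(Jw)$. We split $\hr=\hr^{ap}\oplus\hr^{wm}$ into its almost periodic and weakly mixing parts; $\Delta$ has no eigenvector in the complex span of the latter.

Put $C_q=\prod_{j\geq1}(1-|q|^j)^{-1}$. The $q$-binomial coefficients $\binom nj_q$ are uniformly bounded. The letter $C$ denotes constants independent of the running indices. The concatenation map $\mm(v\otimes w)=vw$ has norm at most $C_q^{1/2}$ on each $\F_i\otimes\F_j$ \cite{Boz}. Its adjoint is
\[
\mm^*(\xi_1\cdots\xi_n)=\sum_{I\subset\{1,\dots,n\}}q^{\#\{(i,j)\in I\times I^c:\ i>j\}}\,\xi_I\otimes\xi_{I^c}.
\]
We write $\mm^*w=\sum w_{(1)}\otimes w_{(2)}$ with homogeneous legs, and $\sum w_{(1)}\otimes w_{(2)}\otimes w_{(3)}$ for the adjoint of the triple concatenation $\mm_3$. Counting inversions gives
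\begin{equation}\label{hopf}
\mm^*(vw)=\sum q^{|v_{(2)}||w_{(1)}|}v_{(1)}w_{(1)}\otimes v_{(2)}w_{(2)},\qquad \mm^*(Sw)=\sum Sw_{(2)}\otimes Sw_{(1)}.
\end{equation}
Since $c(v)^*\zeta=\sum\langle v,\zeta_{(1)}\rangle\zeta_{(2)}$, it follows that
\begin{align}
c(v)^*c(w)&=\sum q^{|v_{(2)}||w_{(2)}|}\langle v_{(1)},w_{(1)}\rangle\,c(w_{(2)})c(v_{(2)})^*,\label{cc}\\
c(v)^*r(w)&=\sum\langle v_{(2)},w_{(1)}\rangle\,r(w_{(2)})Q^{|w_{(1)}|}c(v_{(1)})^*.\label{cr}
\end{align}
A combination of operators $c(\alpha)c(\beta)^*$ with $|\alpha|=i$, $|\beta|=j$ equals $\mm(E\otimes1)\mm^*$, where $E$ is its restriction to $\F_j$. So its norm is at most $C_q\|E\|$. In particular, the part of \eqref{cc} with a prescribed value of $|v_{(2)}|$ has norm at most $C_q^2|q|^{|v_{(2)}||w_{(2)}|}\|v\|\|w\|$. For fixed homogeneous $v$ and bounded $w_n$ with $|w_n|\to\infty$, we obtain
\begin{equation}\label{long}
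\|c(v)^*c(w_n)-c(c(v)^*w_n)\|\to0.
\end{equation}

For an algebraic tensor $w$ over $\hr+i\hr$, let $W(w)\in\A$ be the Wick operator, determined by $W(w)\Omega=w$. These operators form a dense $*$-subalgebra of $\A$. With $(v,w)=\langle Sv,w\rangle$ and $W_r(w)=JW(Jw)J$, the Wick formulas read
\begin{equation}\label{wick}
W(w)=\sum c(w_{(1)})c(Sw_{(2)})^*,\qquad W_r(w)\zeta=\sum(\zeta_{(2)},w_{(1)})\,\zeta_{(1)}w_{(2)} .
\end{equation}
If $x$ is a left or right Wick operator, $x_{i,j}$ denotes its part with $i$ creation and $j$ annihilation operators.

For a unit vector $\xi\in\h$ put $V_\xi=\sqrt{1-q}\,c(\xi)$. The commutation relation identifies $\F$ with $\ell^2(\mathbb N)\otimes\ker V_\xi^*$ in such a way that $V_\xi$ becomes the weighted shift $\delta_j\mapsto(1-q^{j+1})^{1/2}\delta_{j+1}$. Hence
\begin{equation}\label{shift}
C_q^{-1}\leq V_\xi^{*n}V_\xi^n\leq C_q,
\end{equation}
and $V_\xi^{*(n-i)}V_\xi^{n-j}$ converges in norm as $n\to\infty$. The algebra $C^*(V_\xi)$ contains the compact operators on $\ell^2(\mathbb N)$, modulo which $V_\xi$ is unitary. The operator $V_\xi+V_\xi^*$ has no eigenvectors, because the $q$-Gaussian law has a density.

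Finally, we use \cite[Theorem 2.1]{FR}, applied to $k$ copies of the GNS correspondence of a completely positive map.

\begin{lem}\label{FR}
Let $\D$ be a unital $C^*$-algebra on a Hilbert space and $\phi:\D\to\D$ a unital completely positive map. Let $L_1,\dots,L_k$ satisfy $L_i^*dL_j=\delta_{ij}\phi(d)$ for $d\in\D$. Suppose that $\D$ acts faithfully on an invariant subspace of $\bigcap_i\ker L_i^*$. If $\pi$ is a unital representation of $\D$ and $L_i'^*\pi(d)L_j'=\delta_{ij}\pi(\phi(d))$, then $\pi$ extends to a representation of $C^*(\D,L_1,\dots,L_k)$ with $L_i\mapsto L_i'$.
\end{lem}

\section{Technical analysis}\label{sec:tech}
The purpose of this section is the following proposition. Its key ingredient is Proposition \ref{loc}. A reader who accepts Proposition \ref{system} can go directly to Section \ref{sec:main}.

\begin{prop}\label{system}
For every $k\geq1$ there are bounded sequences $s_i=(s_{i,n})_n$ of self-adjoint elements of $\A$ and $L_i=(L_{i,n})_n$ in $\B(\F)$, $1\leq i\leq k$, such that for all $a\in\A$
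\begin{gather}
s_i=L_i+L_i^*,\qquad L_i^*aP=0,\qquad[L_i,JaJ]=0,\tag{T1}\\
L_i^*aL_j=\delta_{ij}\varphi(a),\tag{T2}\\
[L_i^*,Js_jJ]=\delta_{ij}P,\tag{T3}
\end{gather}
up to errors tending to $0$ in norm as $n\to\infty$. If $\dim\hr^{ap}\geq2$, the $s_{i,n}$ can be chosen in the centralizer.
\end{prop}

Since $\A$ is separable, it suffices to satisfy these relations up to a given $\varepsilon>0$ on a given finite subset of $\A$. Fix a free ultrafilter $\omega$, and let $\QQ$ be the norm ultrapower of $\B(\F)$. An element of $\QQ$ is \emph{constant} if it lies in the diagonal copy of $\B(\F)$. The map $X\mapsto JXJ$ acts on $\QQ$ termwise.

Let $\K\subset\h$ be a finite-dimensional subspace invariant under $J$ and $\Delta^{it}$, and let $\F(\K)\subset\F$ be its Fock space. We call a sequence $x=(W(w_n))_n$ \emph{localized} if
\begin{itemize}
\item the $w_n\in\F(\K)$ are homogeneous and $|w_n|\to\infty$;
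\item $\Delta w_n=\nu w_n$ for some $\nu>0$ independent of $n$;
\item $\|W(w_n)_{i,j}\|\leq C\theta^{\min(i,j)}$ for some $0<\theta<1$ and all $n,i,j$.
\end{itemize}
Such a sequence is bounded and weakly null, and its adjoint is localized. The parts of $W_r(w_n)=\nu^{-1/2}JW(w_n)^*J$ satisfy an estimate of the same form. We put $x^+=\sum_{i>j}x_{i,j}$ and usually omit the index $n$.

\begin{prop}\label{loc}
Let $x,y$ be localized and let $a\in\A$. The following hold in $\QQ$.
\begin{enumerate}
\item $x=x^++((x^*)^+)^*$ and $(x^+)^*aP=0$.
\item $[x^+,JaJ]=0$.
\item $(x^+)^*ay^+$ is constant.
\item $[x^+,JyJ]$ is a constant compact operator.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The two sides of the first identity differ by the middle term $x_{i,i}$, if there is one, and this tends to $0$. The second identity holds because $(x^+)^*$ annihilates any fixed $\F_j$ for large $n$.

(2) We may take $a=W(\xi)$. Then $JaJ=Y_1+Y_{-1}$, where $Y_{\pm1}$ changes the degree by $\pm1$. Let $x_d$ be the part $x_{i,j}$ with $i-j=d$. From $[x,JaJ]=0$ we get $[x_d,Y_1]+[x_{d+2},Y_{-1}]=0$ for all $d$. Hence $[x^+,JaJ]=[x_d,Y_{-1}]$ for some $d\in\{1,2\}$, and $\|x_d\|\to0$.

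(3) Write $x=W(v)$ and $y=W(w)$. The constants form a closed subspace of $\QQ$, so by \eqref{wick} we may replace $a$ by $c(\alpha)c(\beta)^*$ with $\alpha,\beta$ homogeneous. By localization we may also replace $x^+$ and $y^+$ by single parts with a fixed number of annihilation operators. Now
\[
x_{|v|-j,j}=\sum_\gamma c\big(r(S^*\gamma)^*v\big)c(\gamma)^*,
\]
where $\gamma$ runs over an orthonormal basis of the finite-dimensional space $\F_j(\K)$. In view of \eqref{long}, it is enough to show that $c(v')^*c(w')$ is constant, where
\[
v'=c(\alpha)^*r(\alpha')^*v,\qquad w'=c(\beta)^*r(\beta')^*w
\]
and $\alpha,\alpha',\beta,\beta'$ are fixed homogeneous tensors. Projecting onto $\F(\K)$ and using linearity, we may assume that these four tensors are eigenvectors of $\Delta$ in $\F(\K)$. Taking adjoints if necessary, we assume that $g=|w'|-|v'|\geq0$ along $\omega$.

By \eqref{cc}, $c(v')^*c(w')=\sum_jq^{j(j+g)}Z_j$. Here $\|Z_j\|\leq C$, and $Z_j$ lies in the span of the operators $c(\gamma)c(\gamma')^*$ with $\gamma\in\F_{j+g}(\K)$, $\gamma'\in\F_j(\K)$. If $g$ is constant along $\omega$, this span is a fixed finite-dimensional space. Then each $Z_j$ converges in norm along $\omega$, and so does the sum.

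Otherwise $g\to\infty$, and only $Z_0=c(c(v')^*w')$ survives. Put $\gamma=\beta v'$. By \eqref{wick},
\[
c(v')^*w'=r(\beta')^*c(\gamma)^*w=r(\beta')^*\,W_r(w)_{|w|-|\gamma|,|\gamma|}\,S\gamma .
\]
The vectors $S\gamma$ are bounded, because the $\gamma$ are bounded eigenvectors of $\Delta$ with a fixed eigenvalue. Both $|\gamma|$ and $|w|-|\gamma|=g+|\beta'|$ tend to infinity. Thus $Z_0\to0$ by localization.

(4) Write $x=W(v)$ and $Y=JyJ=W_r(w)$. By \eqref{hopf} and \eqref{wick}, both $xY\zeta$ and $Yx\zeta$ expand to
\[
\sum q^{|v_{(2)}||\zeta_{(2)}|}\,(v_{(3)},\zeta_{(1)})\,(v_{(2)},w_{(2)})\,(\zeta_{(3)},w_{(1)})\;v_{(1)}\zeta_{(2)}w_{(3)} .
\]
Let $Z$ be the part of this sum in which $v_{(1)},v_{(2)},v_{(3)}$ have lengths $i,l,j$ and $w_{(1)},w_{(2)},w_{(3)}$ have lengths $j',l,i'$. In the expansion of $xY$ it comes from $x_{i,j+l}Y_{i'+l,j'}$. In that of $Yx$ it comes from $Y_{i',j'+l}x_{i+l,j}$. Therefore $[Y,x^+]$ is the sum of those $Z$ for which
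\begin{equation}\label{range}
i\leq j+l\quad\text{and}\quad j<i+l .
\end{equation}
We have $Z=\mm_3(E\otimes Q^l)\mm_3^*$, where $Q^l$ acts on the middle leg and $E:\F_j\otimes\F_{j'}\to\F_i\otimes\F_{i'}$ acts on the outer legs. The two expansions give two factorizations,
\[
E=(x_{i,j+l}\mm\otimes1)(1\otimes\mm^*Y_{i'+l,j'})=(1\otimes Y_{i',j'+l}\mm)(\mm^*x_{i+l,j}\otimes1),
\]
in which $\mm^*$ splits off a leg of length $l$. Under \eqref{range}, they yield
\begin{equation}\label{Z}
\|Z\|\leq C\min\big\{\theta^{\,i+\min(i'+l,j')},\ \theta^{\,j+\min(i',j'+l)}\big\}\leq C\theta^{(i+j)/2+\min(i',j')} .
\end{equation}
For each $n$, at most two terms $Z$ have given values of $i$, $j$ and $\min(i',j')$. The bound \eqref{Z} is thus summable uniformly in $n$, and we may take limits term by term.

Fix $i$, $j$ and the smaller of $i',j'$. Then $l\to\infty$. If the larger of $i',j'$ tends to infinity along $\omega$, then $Z\to0$ by the first inequality in \eqref{Z}. If it is constant, then $E$ stays in a bounded subset of the finite-dimensional space of operators from $\F_j(\K)\otimes\F_{j'}(\K)$ to $\F_i(\K)\otimes\F_{i'}(\K)$. Since $Q^l\to P$, the term $Z$ then converges in norm to an operator of finite rank.
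\end{proof}

Let $\mathcal X$ be the linear span of the sequences $axb$, with $a,b\in\A$ and $x$ localized. It is stable under adjoints and under passing to subsequences. We call $\Phi:\A\to\M$ a \emph{covariance} if there is a self-adjoint $s\in\mathcal X$, with all its terms in the centralizer, such that $s_nas_n\to\Phi(a)$ weakly for every $a\in\A$.

\begin{lem}\label{cov}
\begin{enumerate}
\item Sums and positive multiples of covariances are covariances. If $y\in\mathcal X$ has its terms in the centralizer and $y_n^*ay_n+y_nay_n^*\to\Phi(a)$ weakly for all $a$, then $\Phi$ is a covariance.
\item If $\Phi$ is a covariance, then $a\Omega\mapsto\Phi(a)\Omega$ extends to a compact operator $\hat\Phi$. For every $k$ there are self-adjoint $s_1,\dots,s_k\in\mathcal X$ with terms in the centralizer, and $L_1,\dots,L_k\in\QQ$, satisfying \textup{(T1)} and
\[
L_i^*aL_j=\delta_{ij}\Phi(a),\qquad[L_i^*,Js_jJ]=\delta_{ij}\hat\Phi .
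\]
\end{enumerate}
\end{lem}
\begin{proof}
Elements of $\mathcal X$ are weakly null and $\A$ is separable. So, given $s,s'\in\mathcal X$ self-adjoint, we can pass to a subsequence of $s'$ for which $s_nas_n'\to0$ and $s_n'as_n\to0$ weakly for all $a$. This shows that covariances can be added. For the last claim in (1), pass to a subsequence along which $\operatorname{Re}y$ and $\operatorname{Im}y$ define covariances. Their sum is $\Phi/2$.

For (2), let $s$ define $\Phi$. In the same way, choose subsequences $s_1,\dots,s_k$ of $s$ with $s_{i,n}as_{j,n}\to\delta_{ij}\Phi(a)$ weakly. If $s_i=\sum_la_lx_lb_l$, put
\[
L_i=\tfrac12\sum_l\big(a_lx_l^+b_l+b_l^*(x_l^*)^+a_l^*\big).
\]
Proposition \ref{loc} gives (T1). It also shows that $L_i^*aL_j$ is constant and that $[L_i^*,Js_jJ]$ is constant and compact. To identify these constants, note that $L_{i,n}^*\to0$ strongly. Hence $L_i^*aL_j$ has the same weak limit as $s_ias_j$, namely $\delta_{ij}\Phi(a)$. Moreover $Js_{j,n}\Omega=s_{j,n}\Omega$, so
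\[
[L_{i,n}^*,Js_{j,n}J]a\Omega=L_{i,n}^*as_{j,n}\Omega+o(1)=L_{i,n}^*aL_{j,n}\Omega+o(1),
\]
which tends to $\delta_{ij}\Phi(a)\Omega$ along $\omega$.
\end{proof}

We must now find covariances close to $\varphi(\cdot)1$. The next lemma supplies the averaging arguments. For a unit vector $\xi\in\hr$ put
\[
u_\xi=\exp\big(iW(\xi)/\|W(\xi)\|\big),\qquad\Psi_{\xi,m}=\frac1{2m+1}\sum_{|j|\leq m}\Ad u_\xi^j .
\]
If $\chi_m$ are states on $\B(\F)$, every cluster point of $\chi_m\circ\Psi_{\xi,m}$ is $\Ad u_\xi$-invariant.

\begin{lem}\label{coh}
Let $\chi$ be an $\Ad u_\xi$-invariant state on $\B(\F)$ with GNS vector $\Omega_\chi$. On the subspace $\mathcal N=\overline{C^*(V_\xi)\Omega_\chi}$, the operator $V_\xi$ is unitary and $c(\eta)^*=\langle\eta,\xi\rangle c(\xi)^*$ for all $\eta\in\h$.
\end{lem}
\begin{proof}
On the ideal of compact operators of $C^*(V_\xi)$, the state $\chi$ is given by a positive trace class operator on $\ell^2(\mathbb N)$. This operator commutes with $u_\xi$, hence with $W(\xi)$. As $W(\xi)$ has no eigenvectors, it is zero. So the ideal annihilates $\mathcal N$, and $V_\xi$ is unitary there. If $\eta\perp\xi$, then $c(\eta)^*V_\xi^n=q^nV_\xi^nc(\eta)^*\to0$ in norm. Thus $c(\eta)^*$ vanishes on $\mathcal N$.
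\end{proof}

\begin{prop}\label{eigen}
If $\Delta$ has an eigenvalue other than $1$ on $\h$, then $\varphi(\cdot)1$ is a covariance for a suitable $\K$.
\end{prop}
\begin{proof}
Choose a unit vector $e\in\h$ with $\Delta e=\mu^2e$, where $0<\mu<1$. Put $f=Je$ and $\K=\operatorname{span}\{e,f\}$. Then $e\perp f$, $Se=\mu f$ and $Sf=\mu^{-1}e$. Define
\[
z=\sqrt{1-q}\,W(e)=V_e+\mu V_f^*,\qquad x^{p,r}=(1-q)^{(p+r)/2}W(f^pe^r).
\]
Note that $(x^{p,r})^*=\mu^{r-p}x^{r,p}$. Below, $p$ and $r$ tend to infinity with $p-r$ fixed.

\smallskip\noindent\emph{Step 1: $(x^{p,r})$ is localized.} The Wick formula gives
\begin{equation}\label{xpr}
x^{p,r}=\sum_{i=0}^p\sum_{l=0}^r\binom pi_q\binom rl_q q^{il}\mu^{r-l-i}\,V_f^{p-i}V_e^lV_e^{*i}V_f^{*(r-l)} .
\end{equation}
Put $g=|i-l|$ and $h=\min(i,l)$. The $(i,l)$ term has norm at most $C|q|^{h^2}\mu^{-2h}\mu^{r-g}$. Its numbers of creation and annihilation operators depend only on $i-l$, and the smaller of them is at most $\max(p,r)-g$. Summing over $h$ proves localization with $\theta=\mu$.

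\smallskip\noindent\emph{Step 2: the weak limit.} Since $V_f^*V_e=qV_eV_f^*$, we have
\begin{equation}\label{zn}
z^n=\sum_{j=0}^n\binom nj_q\mu^jV_e^{n-j}V_f^{*j}.
\end{equation}
Hence the $z^n$ are bounded and $\|V_f^*z^n\|\to0$. By dominated convergence, $z^{*n}z^n$ converges in norm to a positive element $B$ of $\A_0=C^*(1,z)$, which lies in the centralizer. We claim that
\begin{equation}\label{weak}
(x^{p,r})^*a\,x^{p,r}\to\varphi(aB)B\quad\text{weakly},\qquad a\in\A .
\end{equation}
On a vector of fixed degree, only boundedly many terms of \eqref{xpr} are nonzero, and those with $i\geq1$ tend to $0$. So $x^{p,r}-V_f^pz^r\to0$ strongly. Next,
\begin{equation}\label{sandwich}
\big\|z^{*r}V_f^{*p}aV_f^pz^r-\langle V_f^p\Omega,aV_f^p\Omega\rangle\,z^{*r}z^r\big\|\to0 .
\end{equation}
It suffices to check this for $a=c(\alpha)c(\beta)^*$, where each letter of the words $\alpha,\beta$ is either $f$ or orthogonal to $f$. If some letter is orthogonal to $f$, both terms tend to $0$ by \eqref{long}. Otherwise $a\in C^*(V_f)$. Let $\Pi$ be the projection onto $\ker V_f^*$. Then $\Pi V_f^{*p}aV_f^p\Pi=\langle V_f^p\Omega,aV_f^p\Omega\rangle\Pi$ and $\|(1-\Pi)z^r\|\leq C\|V_f^*z^r\|\to0$. This proves \eqref{sandwich}. Finally $V_f^p\Omega=Jz^pJ\Omega$, so $\langle V_f^p\Omega,aV_f^p\Omega\rangle\to\langle\Omega,aJB\Omega\rangle=\varphi(aB)$. This gives \eqref{weak}.

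\smallskip\noindent\emph{Step 3: $B$ lies in no proper closed ideal of $\A_0$.} Suppose that it lies in such an ideal $I$. Extend a state of $\A_0$ that vanishes on $I$ to $\B(\F)$. The vector $\xi=(e+\mu f)/\sqrt{1+\mu^2}$ belongs to $\hr$, and $u_\xi\in\A_0$. Averaging by $\Psi_{\xi,m}$ gives an $\Ad u_\xi$-invariant state $\chi$ that still vanishes on $I$. Thus $\|z^n\Omega_\chi\|^2\to\chi(B)=0$.

By Lemma \ref{coh}, $(\mu V_f^*)^j\Omega_\chi=\kappa^jV_\xi^{*j}\Omega_\chi$, where $\kappa=\mu\langle f,\xi\rangle\in(0,1)$. By the same lemma, the compression to $\mathcal N$ of any element of $\A$ commutes with the unitary $V_\xi|_{\mathcal N}$. Hence $\|z^nV_\xi^{*j}\Omega_\chi\|=\|z^n\Omega_\chi\|$. The $q$-binomial inversion of \eqref{zn} is
\[
V_e^n=\sum_{j=0}^n(-1)^jq^{j(j-1)/2}\binom nj_qz^{n-j}(\mu V_f^*)^j .
\]
Consequently $\|V_e^n\Omega_\chi\|\leq C\sum_{j\leq n}\kappa^j\|z^{n-j}\Omega_\chi\|\to0$, which contradicts \eqref{shift}.

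\smallskip\noindent\emph{Step 4: conclusion.} By Step 3 there are finitely many polynomials $a_i$ in $z,z^*$ such that $h=\sum_ia_i^*Ba_i$ is invertible. The modular group is periodic on $\A_0$ and fixes $B$. Averaging over it, we may assume that $\Delta a_i\Omega=\mu^{2t_i}a_i\Omega$ with $t_i\in\mathbb Z$. Then $h$ lies in the centralizer. After replacing $a_i$ by $a_ih^{-1/2}$, the elements $h_i=a_i^*Ba_i$ sum to $1$.

For each pair $(i,j)$ and large $n$ put
\[
y_n=\mu^{-t_i}\,a_i^*\,x^{n-t_i,\,n-t_j}\,a_j .
\]
This sequence belongs to $\mathcal X$ and has its terms in the centralizer. Its adjoint is the sequence attached to $(j,i)$. The KMS condition gives $\varphi(a_ib)=\mu^{2t_i}\varphi(ba_i)$ for $b\in\M$. So by \eqref{weak}, $y_n^*ay_n\to\varphi(ah_i)h_j$ weakly. By Lemma \ref{cov}(1), $a\mapsto\varphi(ah_i)h_j+\varphi(ah_j)h_i$ is a covariance. The sum of these maps over all $(i,j)$ is $2\varphi(\cdot)1$.
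\end{proof}

\begin{prop}\label{fixed}
Suppose that $(U_t)$ fixes two orthonormal vectors $\xi,\xi'\in\hr$, and let $\K$ be their complex span. There are covariances $\Phi_m$ such that $\|\Phi_m(a)-\varphi(a)1\|\to0$ for all $a\in\A$ and $\|\hat\Phi_m-P\|\to0$.
\end{prop}
\begin{proof}
On $\F(\K)$ we have $\Delta=1$, and $S$ is antiunitary. For homogeneous $w\in\F(\K)$ and $i+j=|w|$, it follows that
\begin{equation}\label{flat}
\|W(w)_{i,j}\|\leq C_q\sup|\langle\alpha\beta,w\rangle|\leq C_q^{3/2}\|w\|,
\end{equation}
where $\alpha\in\F_i(\K)$ and $\beta\in\F_j(\K)$ range over unit vectors.

Let $w$ be uniformly distributed on the unit sphere of $\F_n(\K)$, which has dimension $2^n$. For fixed $\gamma$, the probability that $|\langle\gamma,w\rangle|>t\|\gamma\|$ is at most $\exp(-2^{n-1}t^2)$. Put $D=2^{\max(i,j)}$ and $t=5\cdot2^{-\min(i,j)/2}$. Choose $\frac14$-nets in the spheres of $\F_i(\K)$ and $\F_j(\K)$, each with at most $9^{2D}$ points. The supremum in \eqref{flat} is at most twice the maximum over the nets. So it exceeds $2C_q^{1/2}t$ with probability at most $9^{4D}e^{-25D/2}\leq e^{-3D}$. Since $(n+1)\exp(-3\cdot2^{n/2})<1$, some unit vector $w$ satisfies
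\[
\|W(w)_{i,j}\|\leq10\,C_q^{3/2}\,2^{-\min(i,j)/2}\quad\text{whenever }i+j=n .
\]
Take the real or the imaginary part of $W(w)$ and normalize. We obtain a self-adjoint localized sequence $s_n=W(w_n)$ in the centralizer with $\|w_n\|=1$. Along a subsequence it defines a covariance $\Phi$ with $\varphi(\Phi(1))=1$.

The vector $s_n^2\Omega$ has only components of even degree. The one of degree $2i$ is $(s_n)_{i,|w_n|-i}w_n$, and it has norm at most $C2^{-i/2}$ when $|w_n|\geq2i$. Hence $\Phi(1)\Omega=\sum_i\gamma_i$ with $\gamma_i\in\F_{2i}(\K)$ and $\|\gamma_i\|\leq C2^{-i/2}$. By \eqref{flat}, the series $\sum_iW(\gamma_i)$ converges in norm. Therefore $\Phi(1)\in\A$.

Now let $w$ be a word in $\xi$ and in vectors of $\hr$ orthogonal to $\xi$. If $w$ is a power of $\xi$, then $\Psi_{\xi,m}$ fixes $W(w)$. If not, Lemma \ref{coh} and \eqref{wick} show that every $\Ad u_\xi$-invariant state vanishes on $W(w)$, and so $\|\Psi_{\xi,m}(W(w))\|\to0$. The same holds for $\xi'$. Therefore both
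\[
\Psi_m=\Psi_{\xi,m}\Psi_{\xi',m}\quad\text{and}\quad\Psi_m^\dagger=\Psi_{\xi',m}\Psi_{\xi,m}
\]
converge to $\varphi(\cdot)1$ pointwise in norm on $\A$.

Write $\Psi_m=\sum_it_i\Ad u_i$, a convex combination with unitaries $u_i\in\A$ in the centralizer. Then $\Psi_m^\dagger=\sum_it_i\Ad u_i^*$. Lemma \ref{cov}(1), applied to the sequences $u_i^*su_j$, shows that $\Phi_m=\Psi_m^\dagger\Phi\Psi_m$ is a covariance. Since $\Phi(1)\in\A$, we get $\Phi_m(a)\to\varphi(a)1$ in norm. Finally $\hat\Phi_m=Y_m^*\hat\Phi Y_m$, where $Y_m=\sum_it_iu_iJu_iJ$. The contractions $Y_m^*$ tend strongly to $P$ and $\hat\Phi$ is compact. Thus $\hat\Phi_m\to P\hat\Phi P=P$ in norm.
\end{proof}

\begin{proof}[Proof of Proposition \ref{system}]
If $\dim\hr^{ap}\geq2$, one of Propositions \ref{eigen} and \ref{fixed} applies. Lemma \ref{cov}(2) then gives the relations to any prescribed accuracy, with the $s_i$ in the centralizer.

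Otherwise $\hr^{wm}\neq0$. Choose $\mu\in(0,1)$ such that $\mu^2$ lies in the spectrum of $\Delta$ on the weakly mixing part. The spectral subspaces around $\mu^2$ are infinite-dimensional. So there are vectors $e_j$ and $f_j=Je_j$, all orthonormal, with
\[
\|Se_j-\mu f_j\|+\|Sf_j-\mu^{-1}e_j\|\leq2^{-j}.
\]
Fix $p\geq1$, and let $w_j$ be the unit vector obtained by normalizing $f_j^pe_j^p$. For $N\geq1$ and $1\leq i\leq k$ put
\[
v_i=N^{-1/2}\sum_{iN<j\leq(i+1)N}w_j,\qquad L_i=c(v_i),\qquad s_i=\operatorname{Re}W(v_i).
\]
Then $\|L_i\|\leq C_q^{1/2}$ and $JL_iJ=r(v_i)$.

Let $\alpha,\beta$ be fixed nonempty words in two letters, and let $\alpha_j,\beta_j$ be their copies in $e_j,f_j$. The $\alpha_j$ are orthogonal, so the row $(c(\alpha_j))_j$ is bounded. The same is true for $\beta_j$ and for $r$. Hence sums over $j$ of $c(\alpha_j)c(\beta_j)^*$, or of $r(\alpha_j)Q^lc(\beta_j)^*$, are bounded independently of the number of terms. Apply this to the intermediate terms of \eqref{wick}, \eqref{cc} and \eqref{cr}. In \eqref{wick}, first replace $Se_j$ and $Sf_j$ by $\mu f_j$ and $\mu^{-1}e_j$, at a cost $O(2^{-j})$. With constants depending on $p$, we get
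\begin{gather*}
s_i=L_i+L_i^*+O(N^{-1/2}),\\
L_i^*L_{i'}=\delta_{ii'}+q^{4p^2}L_{i'}L_i^*+O(N^{-1}),\\
[L_i^*,Js_{i'}J]=[c(v_i)^*,r(v_{i'})]+O(N^{-1/2})=\delta_{ii'}Q^{2p}+O(N^{-1/2}).
\end{gather*}
For fixed $\eta\in\h$ we also have $[r(\eta),L_i]=0$ and
\[
c(\eta)^*L_i=q^{2p}L_ic(\eta)^*+c(c(\eta)^*v_i),\qquad[r(\eta)^*,L_i]=c(r(\eta)^*v_i)Q .
\]
By Bessel's inequality, $c(\eta)^*v_i$ and $r(\eta)^*v_i$ tend to $0$ as $N\to\infty$. Moreover $L_i^*$ vanishes on tensors of length less than $2p$. Take first $p$ large and then $N$ large. Then (T1) and (T3) hold to any prescribed accuracy. So does (T2), first for $a=c(\alpha)c(\beta)^*$ with arbitrary words $\alpha,\beta$, and then on $\A$ by \eqref{wick}.
\end{proof}

\section{Main result}\label{sec:main}
We first recall the Fock model of the free product \cite{Shl2}. Let
\[
\tilde\F=\bigoplus_{m\geq0}\ \bigoplus_{1\leq i_1,\dots,i_m\leq k}\F^{\otimes(m+1)},
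\]
and write elementary tensors as $\zeta_0\otimes_{i_1}\zeta_1\cdots\otimes_{i_m}\zeta_m$. The algebra $\A$ acts on the first leg. Put $\tilde L_i\zeta=\Omega\otimes_i\zeta$ and $\tilde s_i=\tilde L_i+\tilde L_i^*$. Then $\tilde\A=C^*(\A,\tilde s_1,\dots,\tilde s_k)$ is the reduced free product in its GNS representation, with cyclic vector $\Omega$ in the summand $m=0$. The modular conjugation $\tilde J$ reverses tensors and applies $J$ to each leg. These objects satisfy (T1)--(T3) exactly. The next proposition shows that the relations determine all the norms in question.

\begin{prop}\label{norms}
Let $s_i,L_i$ be as in Proposition \ref{system}. Let $X\in\QQ$ be a polynomial in $\A$, $J\A J$, $s_i$, $Js_iJ$ and $P$, and let $\tilde X$ be the corresponding operator on $\tilde\F$. Then $\|X\|=\|\tilde X\|$.
\end{prop}
\begin{proof}
Represent $\QQ$ faithfully and unitally on a Hilbert space $\HH$. Put $R_i=JL_iJ$ and $\tilde R_i=\tilde J\tilde L_i\tilde J$. Conjugating (T1)--(T3) by $J$ gives the same relations with left and right exchanged. We have
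\[
PL_i^*L_iP=PL_i^*Js_iJP=PJs_i^2JP=P,
\]
and therefore $Js_iJP=L_iP$. Let $\HH_1$ be the smallest closed subspace that contains $P\HH$ and is invariant under $\A$, $J\A J$, the $s_i$ and the $Js_iJ$. Put $\HH_2=\HH_1^\perp$.

\smallskip\noindent\emph{The norm on $\HH_1$.} By (T1) and (T2), the formula
\[
(a_0\Omega\otimes_{i_1}\cdots\otimes_{i_m}a_m\Omega)\otimes h\longmapsto a_0L_{i_1}a_1\cdots L_{i_m}a_mh
\]
defines an isometry from $\tilde\F\otimes P\HH$ into $\HH$. It intertwines the actions of $\A$, $L_i$, $L_i^*$ and $P$. It intertwines $JaJ$, because this operator commutes with $\A$ and the $L_i$, and $JaJP\in\overline{\A P}$. It intertwines $Js_jJ$ by induction on $m$, since
\[
Js_jJL_i=L_iJs_jJ+\delta_{ij}P,\qquad Js_jJP=L_jP
\]
hold on both sides. As $\Omega$ is cyclic for $\tilde\A$, the range of the isometry is $\HH_1$. Hence $\|X|_{\HH_1}\|=\|\tilde X\|$, and $\HH_1$ reduces the $L_i$. The definition of $\HH_1$ is symmetric in left and right, so it also reduces the $R_i$.

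\smallskip\noindent\emph{The norm on $\HH_2$.} Here $P$ acts as zero. So do all compact operators on $\F$, since they form the closed span of $\A P\A$. Let $\HH_0=\F^\omega\ominus\F$, where $\F^\omega$ is the Hilbert space ultrapower. The Calkin algebra acts faithfully on $\HH_0$. Let $\G\subset\tilde\F^\omega$ be the closed span of the elementary tensors with one leg in $\HH_0$ and all other legs constant. Let $\G_0$ be the part of $\G$ in which the leg from $\HH_0$ comes first. Thus $\HH_0\subset\G_0\subset\G$. Tensors with different labels, or with the special leg in different positions, are orthogonal.

The space $\G$ reduces $\A$, $\tilde J\A\tilde J$, $\tilde L_i$ and $\tilde R_i$, and $\tilde P$ vanishes on it. The space $\G_0$ reduces $\A$, $\tilde J\A\tilde J$ and $\tilde R_i$. Also $\tilde R_i^*$ vanishes on $\HH_0$ and $\tilde L_i^*$ vanishes on $\G_0$. We will show that $\|X|_{\HH_2}\|\leq\|\tilde X|_\G\|$, which finishes the proof.

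Let $\D_0$ be the $C^*$-algebra generated by $\A$ and $\tilde J\A\tilde J$ on $\G$. Consider $\sum_la_l\tilde Jb_l\tilde J$. Its norm on $\HH_0$ is the essential norm of $\sum_la_lJb_lJ$. On $\G\ominus\HH_0$ the two algebras act on different legs, so its norm there is at most $\|\sum_la_l\otimes Jb_lJ\|_{\min}$. By (T1) and (T2), the vector $h=(L_{1,n}\Omega)_n$ lies in $\HH_0$ and satisfies $\langle h,aJbJh\rangle=\varphi(a)\overline{\varphi(b)}$. So the minimal tensor norm is dominated by the norm on $\HH_0$. It follows that $\D_0$ acts faithfully on $\HH_0$ and is represented on $\HH_2$.

On each of $\G_0$, $\G$ and $\HH_2$ we have, omitting tildes,
\[
R_i^*(aJbJ)R_j=\delta_{ij}\overline{\varphi(b)}\,a .
\]
Apply Lemma \ref{FR} on $\G_0$, once with $\G$ and once with $\HH_2$ as the target. We find that the $C^*$-algebra generated by $\D_0$ and the $\tilde R_i$ on $\G$ acts faithfully on $\G_0$ and is represented on $\HH_2$. The same then holds for its subalgebra $\D_1$ generated by $\A$ and $\tilde J\tilde\A\tilde J$.

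On $\G$ and on $\HH_2$ we have $P=0$. So by (T1) and (T3), the $L_i$ commute there with every $Y$ in the algebra generated by $J\A J$ and the $Js_jJ$. Thus
\[
L_i^*(aY)L_j=\delta_{ij}\varphi(a)Y
\]
on both spaces. The products $aY$ span a dense subspace of $\D_1$. A last application of Lemma \ref{FR} represents $C^*(\D_1,\tilde L_1,\dots,\tilde L_k)$ on $\HH_2$. This representation sends $\tilde X|_\G$ to $X|_{\HH_2}$, as required.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem \ref{B}.}}
Take the sequences of Proposition \ref{system}. Proposition \ref{norms} holds for every free ultrafilter, so the norms converge as $n\to\infty$.\qed

\medskip
\noindent\textbf{\textit{Proof of Theorem \ref{A}.}}
Let $F$ be the distribution function of the standard semicircle law, and put $\rho(t)=\exp(2\pi iF(t))$. Let $u_n$ send the $i$-th generator of $\mathbb F_k$ to $\rho(s_{i,n})$. The $\rho(\tilde s_i)$ are free Haar unitaries in the centralizer of the free product state. They generate $\mathsf N=W^*(\tilde s_1,\dots,\tilde s_k)\cong L(\mathbb F_k)$. Let $\tilde\pi$ be the corresponding conjugation representation of $\mathbb F_k$ on $\tilde\F$. Since $\rho$ is continuous, Theorem \ref{B} gives $\|(\pi_n(g)-1)P\|\to0$ and
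\[
\Big\|\sum_gx_g(\pi_n(g)-P)\Big\|\longrightarrow\Big\|\sum_gx_g\tilde\pi(g)\big|_{\Omega^\perp}\Big\| .
\]
By the reduced word decomposition of a free product, $\tilde\F\ominus L^2(\mathsf N)$ is a nonzero multiple of the coarse $\mathsf N$-bimodule. On it, $\tilde\pi$ is a multiple of $\lambda$. On $L^2(\mathsf N)\ominus\C\Omega=\ell^2(\mathbb F_k\setminus\{e\})$, it is a permutation representation with cyclic stabilizers, and so it is weakly contained in $\lambda$. The limit above is therefore $\|\sum_gx_g\lambda(g)\|$. For the sum of the generators and their inverses, this equals $2\sqrt{2k-1}$ \cite{Kes}.

For the lower bound we use the positivity argument of \cite{Pis}. Let $v_1,\dots,v_k\in\M$ be arbitrary unitaries. Since $\M$ is infinite-dimensional, it contains a sequence of nonzero orthogonal projections $p_n$. Normalizing the vectors $p_nJp_nJ\Omega$ gives an orthonormal sequence $\zeta_n$ in the natural positive cone. This cone is self-dual and is preserved by each $vJvJ$. So every word contributes a nonnegative amount to $\langle\zeta_n,(2k+T(v))^m\zeta_n\rangle$, and the words that are trivial in $\mathbb F_k$ contribute the same amount as in the regular representation. Let $n\to\infty$, take $m$-th roots and let $m\to\infty$. By \cite{Kes}, the top of the essential spectrum of $T(v)$ is at least $2\sqrt{2k-1}$. In particular $\|T(v)-2kP\|\geq2\sqrt{2k-1}$.\qed

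\medskip
\noindent\textbf{\textit{Proof of Corollary \ref{C}.}}
Dividing by $2k$ and letting $k\to\infty$ in Theorem \ref{A} shows that $P\in C^*(\A,J\A J)$. Hence this algebra contains all compact operators. Let $(x_j)$ be a bounded net in $\M$ that asymptotically commutes with $\M_*$. Then $[x_j,y]\to0$ strongly for all $y\in\M$ \cite{Con}, and hence for all $y\in C^*(\M,\M')$. Taking $y=P$ gives $(x_j-\varphi(x_j))\Omega\to0$. The same applies to $x_j^*$. Thus $\M$ is a full factor.

Now let $(\mathcal M,\psi)$ be the ultraproduct of $(\M_n,\varphi_n)$. Choose a tuple $v^{(n)}$ of unitaries of $\M_n$ with
\[
\|T(v^{(n)})-2kP\|\leq2\sqrt{2k-1}+\tfrac1n,\qquad\|v_i^{(n)}Jv_i^{(n)}J\Omega-\Omega\|\leq\tfrac1n .
\]
The second condition implies that the sequences $(v_i^{(n)})_n$ define unitaries $v_i$ in the centralizer of $\psi$; see \cite{AH}. It also gives
\[
\|v_i^{(n)}x_nv_i^{(n)*}\Omega-v_i^{(n)}Jv_i^{(n)}Jx_n\Omega\|\leq\|x_n\|/n\qquad(x_n\in\M_n).
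\]
For $x=(x_n)\in\mathcal M$, put $\zeta_n=(x_n-\varphi_n(x_n))\Omega$. Then $P\zeta_n=0$, and
\[
\sum_i\|v_ixv_i^*-x\|_\psi^2=\lim_{n\to\omega}\langle\zeta_n,(2k-T(v^{(n)}))\zeta_n\rangle\geq\big(2k-2\sqrt{2k-1}\big)\|x-\psi(x)\|_\psi^2 .
\]
The lower bound in the preceding proof holds in every infinite-dimensional von Neumann algebra with a faithful normal state, so the constant is optimal. It is positive for $k\geq2$. Applying the inequality to an asymptotically central net and to its adjoint shows that $\mathcal M$ is a full factor.\qed

\begin{rem}
The condition $\dim\hr^{ap}\geq2$ in the last sentence of Theorem \ref{A} is necessary. The $\Delta^{it}$-invariant vectors of $\F$ lie in the Fock space of the almost periodic part. So if $\dim\hr^{ap}\leq1$, the centralizer is either $\C$ or the diffuse abelian algebra generated by one field operator. In both cases $\|T(v)-2kP\|=2k$ for all tuples $v$ of unitaries in the centralizer.
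\end{rem}

\end{document}
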